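\documentclass[centertags,12pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=2.7cm]{geometry}
\numberwithin{equation}{section}

\newtheorem{prop}{Proposition}[section]
\newtheorem{thm}[prop]{Theorem}
\newtheorem{lemma}[prop]{Lemma}
\newtheorem{cor}[prop]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[prop]{Definition}
\newtheorem{rem}[prop]{Remark}
\newtheorem{ex}[prop]{Example}

\newcommand{\no}{{\mathbb N}_0}
\newcommand{\zz}{{\mathbb Z}}
\newcommand{\Ap}{\operatorname{Ap}}

\begin{document}

\title[Generalized order bounds of Arf semigroups]{On the generalized order bounds of algebraic \\ geometry codes related to Arf semigroups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a minimax formula for the order (or Feng-Rao) bounds on all the generalized Hamming weights of one-point codes whose Weierstrass semigroup is Arf. From it we compute the $k$-th bound in time polynomial in $k$ and in the logarithm of the conductor. We also prove that the computation is NP-hard when $k$ is written in binary, even for inductive semigroups.
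\end{abstract}
\maketitle

\section{Introduction}

Let $Q$ be a rational place of a function field over a finite field, and let $S=\{\rho_1=0<\rho_2<\cdots\}$ be its Weierstrass semigroup, with genus $g$ and conductor $c=\rho_r$. The elements of $S$ are called {\em poles}. Fix some rational places other than $Q$, and let $C_l$ be the dual of the code obtained by evaluating $L(\rho_lQ)$ at them. The $k$-th {\em generalized Hamming weight} $d_k(C_l)$ is the least size of the support of a $k$-dimensional subcode, so $d_1(C_l)$ is the minimum distance. For $\rho\in S$ put $A[\rho]=\{p\in S \mid \rho-p\in S\}$, and for positive integers $k,m$ put
$$
\delta_k(m)=\min\{\#(A[m_1]\cup\cdots\cup A[m_k]) \mid m\le m_1<\cdots<m_k,\ m_i\in S\}.
$$
This is the $k$-th {\em order bound}, or {\em generalized Feng-Rao distance}. Heijnen and Pellikaan \cite{HP} proved that $d_k(C_l)\ge\delta_k(\rho_{l+1})$. Farr\'an and Munuera \cite{FM} showed that $\delta_k(m)=m+1-2g+E_k$ for $m\ge 2c-1$, where the constant $E_k$ is called the $k$-th {\em Feng-Rao number} of $S$.

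For Arf semigroups, which include those of the Garcia-Stichtenoth tower \cite{GS,PST}, the first bound was determined by Campillo, Farr\'an and Munuera \cite[Theorem 4.1]{CFM}. In the range $m\ge c$ their result reads
\begin{equation}\label{cfm}
\delta_1(m)=\begin{cases} 2i & \text{if } c+\rho_i\le m<c+\rho_{i+1},\ 1\le i<r;\\ m+1-2g & \text{if } m\ge 2c-1.\end{cases}
\end{equation}
Later, Farr\'an and Garc\'ia-S\'anchez \cite{FG} found $E_2$ for inductive semigroups. Together with Heredia \cite{FGH} they obtained $E_2$, and a recursive algorithm for $\delta_2$, for all Arf semigroups. For $k\ge3$, the numbers $E_k$ are known for semigroups generated by an interval or by two elements \cite{DFGL1,DFGL2}, and a general lower bound is given in \cite{BLV}; see \cite{CGLMS} for relative versions of $\delta_k$. We know of no published determination of $\delta_k$ or $E_k$ for general Arf semigroups when $k\ge 3$.

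Here we extend \eqref{cfm} to all $k$ and $m$. Theorem \ref{formula} expresses $\delta_k(m)$ as the value of a knapsack game on the differences $\rho_{j+1}-\rho_j$: one player fixes the prices of the items, and the other buys as much weight as a given budget allows. The conductor grows exponentially along a tower, and a virtue of \eqref{cfm} is that it can be evaluated in time polynomial in $\log c$. Theorem \ref{algorithm} shows that $\delta_k(m)$ can be evaluated in time polynomial in $k$, $\log c$ and $\log m$. The best one could wish for is a formula that can be evaluated in time polynomial in $\log k$ too. By theorem \ref{hard} there is none, unless $\mathrm{P}=\mathrm{NP}$.

Section 2 collects what we need about Arf semigroups and their ideals, and section 3 contains the formula. The game is solved for a fixed threshold in section 4, and the threshold is optimized in section 5. Section 6 is devoted to the hardness result, and it is independent of sections 4 and 5.

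\section{Arf semigroups and their ideals}

Throughout the paper $S\ne\no$ is an {\em Arf semigroup}, that is, $\rho_i+\rho_j-\rho_l\in S$ whenever $i\ge j\ge l$. Put
$$
d_j=\rho_{j+1}-\rho_j,\qquad S_j=\{\rho_i-\rho_j\mid i\ge j\}.
$$
These are the multiplicities and the successive blow-ups of $S=S_1$ (see \cite{Li,FGH}). By the Arf property, $S_j$ is a semigroup and $d_j\in S_{j+1}$. Hence
$$
S_j=\{0\}\cup(d_j+S_{j+1})\subseteq S_{j+1}.
$$
In particular $d_l\in S_j$ for $l\le j$, the sequence $(d_j)$ is nonincreasing, and $d_j=1$ if and only if $j\ge r$.

We call $d_j$ the {\em weight} of the index $j$, and we write $d(J)=\sum_{j\in J}d_j$. A {\em block} is a maximal interval of indices of the same weight. Let $b$ be the number of blocks. If $d_j>d_{j+1}$, then $d_j\in S_{j+1}$ gives $d_j\ge d_{j+1}+d_{j+2}$. So the weight is at least halved every two blocks, and $b\le 2\log_2c+2$. In all the statements about running times, $S$ is given by the weights and lengths of its finite blocks, written in binary.

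Let $F_j=\{d(J)\mid J\subseteq\{1,\dots,j-1\}\}$ for $j\ge1$, and $F_0=\{0\}$.

\begin{lemma}\label{sums}
Let $j\ge1$.
\newline a) If $u<u'$ belong to $F_j$, then $u'-u\in S_j$. In particular $u'-u\ge d_j$.
\newline b) The $K$ largest elements of $F_j$ not exceeding an integer $\Theta$ can be found in time polynomial in $K$ and in the binary lengths of $c,j,\Theta$.
\end{lemma}
\begin{proof}
a) Use induction on $j$. Since $F_{j+1}=F_j\cup(d_j+F_j)$, a distance between elements of $F_{j+1}$ is $s$, $s+d_j$ or $|s-d_j|$ with $s\in S_j$. All of these lie in $S_{j+1}$.

b) We advance one block at a time. If $d_p=\cdots=d_{j-1}=D$, then $F_j=F_p+\{0,D,\dots,(j-p)D\}$. Let $u_1>\cdots>u_K$ be the answer for $F_p$ (if there are fewer such elements, take them all). Let $u\in F_p$, $u<u_K$, and $v\le j-p$. If $u+vD<u_K$, this number is not needed. Otherwise $u_K-u$ is an element of $S_p$ not exceeding $(j-p)D$, hence a multiple of $D$, and $u+vD=u_K+v'D$ with $0\le v'\le v$. So it suffices to list, for each $u_a$, the $K$ largest numbers $u_a+vD\le\Theta$ with $0\le v\le j-p$.
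\end{proof}

An {\em ideal} of $S_j$ is a nonempty set $I\subseteq\zz$, bounded below, with $I+S_j\subseteq I$. We write $I(1)<I(2)<\cdots$ for its elements, and we say that $I$ is {\em normalized} if $I(1)=0$. For $s\in S_j$, the Ap\'ery set $\Ap(I,s)=I\setminus(s+I)$ has $s$ elements.

\begin{defi}
Let $I=I_{i+1}$ be an ideal of $S_{i+1}$. A {\em chain} over $I$ is obtained by choosing successively, for $j=i,\dots,1$, a subset $G_j$ of $W_j=\Ap(I_{j+1},d_j)$, and putting
$$
I_j=G_j\cup(d_j+I_{j+1}).
$$
A {\em price vector} is a vector $\mu=(\mu_1,\dots,\mu_i)$ of positive integers. Its {\em greedy chain} is the one in which $G_j$ consists of the $\min\{\mu_j,d_j\}$ smallest elements of $W_j$.
\end{defi}

Each $I_j$ is an ideal of $S_j$, because $I_j\subseteq I_{j+1}$ and $I_{j+1}+d_j+S_{j+1}\subseteq I_j$. The {\em price} of $J\subseteq\{1,\dots,i\}$ is $\mu(J)=\sum_{j\in J}\mu_j$, and the {\em cost} of $\mu$ is $\|\mu\|=\sum_{j=1}^i(\mu_j-1)$.

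\begin{prop}\label{greedy}
If a chain over $I$ has $\#G_j\le\mu_j$ for all $j$, then for every $\kappa\ge1$
$$
I_1(\kappa)\ge\max\{d(J)+I(\kappa-\mu(J))\mid J\subseteq\{1,\dots,i\},\ \mu(J)<\kappa\},
$$
with equality for the greedy chain. The same holds for $I_j(\kappa)$, with $J\subseteq\{j,\dots,i\}$.
\end{prop}
\begin{proof}
Let $n_j(t)$ be the number of elements of $I_j$ not exceeding $t$. Exactly $n_{j+1}(t)-n_{j+1}(t-d_j)$ elements of $W_j$ do not exceed $t$. Therefore
$$
n_j(t)\le\min\{n_{j+1}(t),\ \mu_j+n_{j+1}(t-d_j)\},
$$
with equality for the greedy chain. By iteration, $n_j(t)\le\min_J\{\mu(J)+n_{i+1}(t-d(J))\}$ over $J\subseteq\{j,\dots,i\}$, again with equality for the greedy chain. Finally, $I_j(\kappa)\le t$ if and only if $n_j(t)\ge\kappa$.
\end{proof}

\section{The order bounds on the generalized weights}

A finite set $X\subseteq S_j$ is {\em closed} if $x,y\in S_j$ and $x+y\in X$ imply $x\in X$. Equivalently,
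$$
X^*=-\bigl(X\cup(\zz\setminus S_j)\bigr)
$$
is an ideal of $S_j$. The closed subsets of $S$ are the finite unions of sets $A[\rho]$. Thus $\delta_k(m)$ is the least cardinality of a closed subset of $S$ having at least $k$ elements $\ge m$. Closed sets and ideals are used for this purpose in \cite{DFGL1,BLV}. The next lemma develops the description given in \cite{FGH} of how the sets $A[\rho]$ change from $S_{j+1}$ to $S_j$.

\begin{lemma}\label{closed}
Let $Y\subseteq S_{j+1}$ be closed and let $T\subseteq\zz$ satisfy $2d_j-T\subseteq\Ap(Y^*,d_j)$. Then $X=\{0\}\cup(d_j+Y)\cup T$ is a closed subset of $S_j$, this union is disjoint, and
$$
X^*+2d_j=(2d_j-T)\cup(d_j+Y^*).
$$
Every closed subset of $S_j$ not contained in $\{0\}$ has this form with $T\ne\emptyset$.
\end{lemma}
\begin{proof}
Put $H=Y\cup(\zz\setminus S_{j+1})$. The hypothesis says that $T$ is contained in $2d_j+H$ and disjoint from
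$$
d_j+H=(\zz\setminus S_j)\cup\{0\}\cup(d_j+Y).
$$
This gives $X\subseteq S_j$, the disjointness and the formula for $X^*$. That formula is one step of a chain, so $X^*$ is an ideal and $X$ is closed.

Conversely, given $X$, let $Y$ be the set of $y\in S_{j+1}$ such that $y+d_j+s\in X$ for some nonzero $s\in S_j$. It is closed, since $s+S_{j+1}\subseteq S_j\setminus\{0\}$, and $d_j+Y\subseteq X$. The set $T=X\setminus(\{0\}\cup(d_j+Y))$ contains $\max X$ and is disjoint from $d_j+H$. If $x\in T$ and $x-2d_j\in S_{j+1}$, then $x-2d_j\in Y$ (take $s=d_j$). Hence $T\subseteq 2d_j+H$.
\end{proof}

For $h\ge0$, let $z_h(1)>z_h(2)>\cdots$ be the elements of
$$
Z_h=\zz\setminus\{\rho_j\mid j>\lceil h/2\rceil\}.
$$

\begin{thm}\label{formula}
Let $S$ be an Arf semigroup and let $k,m$ be positive integers. Let $K$ be $k$ plus the number of gaps $\ge m$, so that $K=k$ if $m\ge c$. Then
$$
\delta_k(m)=\min\Bigl\{h+\sum_{j=1}^i(\mu_j-1)\Bigr\},
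$$
where $h\ge0$, $i=\lfloor h/2\rfloor$, and $\mu_1,\dots,\mu_i$ run over the positive integers such that
\begin{equation}\label{cond}
z_h(K-\mu(J))+\rho_{i+1}-d(J)\ge m\quad\text{for all $J\subseteq\{1,\dots,i\}$ with $\mu(J)<K$.}
\end{equation}
\end{thm}
\begin{proof}
A closed set $X\subseteq S$ has at least $k$ elements $\ge m$ if and only if $X^*(K)\le-m$. Let $X=X_1$ be such a set. Repeated use of lemma \ref{closed} gives closed sets $X_j\subseteq S_j$ and nonempty sets $T_j$ with $X_j=\{0\}\cup(d_j+X_{j+1})\cup T_j$, until we reach $X_{i+1}\subseteq\{0\}$. Put $h=2i+\#X_{i+1}$ and $\mu_j=\#T_j$. Then $\#X=h+\|\mu\|$. The ideals $I_j=X_j^*-2\rho_j$ form a chain with $\#G_j=\mu_j$, in which $I_1=X^*$ and $I_{i+1}=-Z_h-\rho_{i+1}$. Now \eqref{cond} follows from proposition \ref{greedy}.

Conversely, let $h,\mu$ satisfy \eqref{cond}. Let $X_{i+1}$ be empty if $h$ is even, and $\{0\}$ if $h$ is odd. By lemma \ref{closed}, the greedy chain over $X_{i+1}^*-2\rho_{i+1}=-Z_h-\rho_{i+1}$ has the form $X_j^*-2\rho_j$ for closed sets $X_j$, and $\#X_1\le h+\|\mu\|$. By proposition \ref{greedy}, $X_1^*(K)\le-m$.
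\end{proof}

If $i<r-1$, then $z_h(1)=c-1$. If $i\ge r-1$, then $\rho_{i+1}=i+g$ and
\begin{equation}\label{tail}
z_h(\kappa)+\rho_{i+1}=h+2g-\kappa .
\end{equation}
For $k=1$ and $m\ge c$, only $J=\emptyset$ occurs in \eqref{cond}. So all the prices may be taken equal to $1$, and we recover \eqref{cfm}.

\begin{cor}\label{numbers}
For every $k\ge1$,
$$
E_k=k-1+\min_{\mu_1,\dots,\mu_{r-1}\ge1}\Bigl(\|\mu\|+\max_{\mu(J)<k}\bigl(d(J)-\mu(J)\bigr)\Bigr).
$$
\end{cor}
\begin{proof}
Let $m\ge2c-1$. The set $J=\emptyset$ in \eqref{cond} forces $h\ge2r-2$. By \eqref{tail}, the condition becomes $h\ge m-2g+k+d(J)-\mu(J)$, and for $J=\emptyset$ the right hand side is already at least $2r-2$. The indices $j\ge r$ have $d_j-\mu_j\le0$, so they can be given price $1$ and ignored.
\end{proof}

\begin{ex}
In corollary \ref{numbers} one may assume $k\ge\mu_1\ge\mu_2\ge\cdots$, since giving the higher of two prices to the heavier index does not increase the maximum. For $k=2$ this gives the formula $E_2=\min_s\{s-1+d_s\}$ of \cite{FGH}. For $k=3$ it gives
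$$
E_3=\min_{1\le s\le t\le r}\bigl\{s+t-2+\max\{d_s,\ d_t+d_{t+1}\}\bigr\}.
$$
For the semigroup $\{0,3,5,6,\dots\}$ of the Klein quartic we get $E_2=3$ and $E_3=4$.
\end{ex}

\section{Computing prices for a fixed threshold}

Fix $k$. Given a price vector, call $J$ {\em cheap} if $\mu(J)<k$. A cheap set has fewer than $k$ elements. For a normalized ideal $I$ of $S_{i+1}$ and an integer $\Theta$, put
$$
L(\mu,I)=\max_{J\text{ cheap}}\{d(J)+I(k-\mu(J))\},\qquad
\Phi(i,I,\Theta)=\min\{\|\mu\|\mid L(\mu,I)\le\Theta\},
$$
where $\mu=(\mu_1,\dots,\mu_i)$ and $\min\emptyset=\infty$. These numbers depend on $I$ only through its first $k$ elements. By proposition \ref{greedy}, the greedy chain of $\mu$ satisfies
\begin{equation}\label{assoc}
L(\mu,I)=I_1(k)=L((\mu_1,\dots,\mu_j),I_{j+1})\qquad(0\le j\le i).
\end{equation}
Moreover, $\Phi(i,I,\Theta)$ is the minimum of $\sum(\#G_j-1)$ over the chains with $I_1(k)\le\Theta$ and $0\in G_j$ for all $j$. If finite, this minimum is attained by a greedy chain.

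We shall encode chains as forests. For $0\le l<j\le i+1$ put $o_{lj}=\rho_j-\rho_{l+1}$ and $s_{lj}=d_l-o_{lj}$, with the conventions $d_0=\infty$ and $\Ap(I,\infty)=I$. Write $l\prec j$ if $s_{lj}>0$. If $l\ge1$ and $l\prec j$, then $s_{lj}\in S_j$, because $\rho_{l+1}+d_l\in S$. In this case either $l=j-1$ or $l$ is the last index of its block.

A {\em node} is a pair $(x,j)$, with {\em position} $x$ and {\em level} $j\le i$. Nodes of level $0$ are {\em leaves}, and every other node is either {\em marked} or not. The forest grows by the following rules.
\begin{itemize}
\item The roots are the nodes $(x+o_{l,i+1},l)$ with $l\prec i+1$ and $x\in\Ap(I,s_{l,i+1})$.
\item The children of a marked node $(x,j)$ are the $(x+o_{lj},l)$ with $l\prec j$.
\item The children of an unmarked node $(x,j)$ are the $(x+d_l,l)$ with $l\prec j$, $l\ge1$.
\end{itemize}

\begin{lemma}\label{forest}
Given a chain, put $W_0=I_1$ and mark $(x,j)$ when $x\in G_j$. Then the positions of the nodes of level $l$ are the elements of $W_l$, each of them occurring once.
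\end{lemma}
\begin{proof}
For nonzero $s\in S_j$, the inclusions $I_j\supseteq d_j+I_{j+1}\supseteq s+I_{j+1}\supseteq s+I_j$ give the disjoint union
$$
\Ap(I_j,s)=G_j\cup\bigl(d_j+\Ap(I_{j+1},s-d_j)\bigr)\cup\bigl(s+(W_j\setminus G_j)\bigr).
$$
For $s=\infty$ the same holds without the last term. Take $s=s_{lj}$ and translate by $o_{lj}$. Starting from $W_l=\Ap(I_{l+1},s_{l,l+1})$, apply this for $j=l+1,l+2,\dots$, as long as $l\prec j$ and $j\le i$. By descending induction on $l$, the pieces obtained are the positions of the children and of the roots of level $l$.
\end{proof}

So choosing a chain is the same as choosing the marks, level by level. We require the nodes of position $0$ to be marked. Then $\sum(\#G_j-1)$ is the number of marked nodes of positive position.

\begin{lemma}\label{low}
In the forest of a greedy chain, the path from a root to any of the $k$ smallest leaves has the following properties:
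\newline a) each of its nodes $(x,j)$ with $j\ge1$ satisfies $x\le(k-1)d_j$;
\newline b) each step lowers the level by at most $k$;
\newline c) the root has level at least $i+1-k$ and comes from one of $I(1),\dots,I(k)$.
\end{lemma}
\begin{proof}
Call $(x,j)$ {\em low} if $x\le I_{j+1}(k)$. We claim that the parent $(x,j)$ of a low node $(y,l)$ is low. We have $o_{lj}+I_j\subseteq I_{l+1}$. If $(x,j)$ is marked, it follows that $x\le I_j(k)$. As the chain is greedy, $I_j$ and $I_{j+1}$ have the same elements up to $x$, so $(x,j)$ is low. If it is unmarked, use $d_l+I_{j+1}\subseteq o_{lj}+I_j\subseteq I_{l+1}$.

Thus all the nodes of the path are low, and a) holds since $I_{j+1}$ contains all the nonnegative multiples of $d_j$. In a step from $(x,j)$ to $(y,l)$ we have $y\ge o_{lj}$, while $S_{l+1}\subseteq I_{l+1}$ has $j-l$ elements up to $o_{lj}$. This gives b). The same count with $j=i+1$, and the inclusion $o_{l,i+1}+I\subseteq I_{l+1}$, give c).
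\end{proof}

\begin{prop}\label{fixed}
$\Phi(i,I,\Theta)$ can be computed from $I(1),\dots,I(k)$ in time polynomial in $k$ and in the binary lengths of $c,i,\Theta$.
\end{prop}
\begin{proof}
We may assume $\Theta\ge0$. Let $[p,q]$ be the intersection of a block with $[1,i]$. If $q\ge p+k$, call the levels $p+k,\dots,q$ a {\em stretch}. A path can enter a stretch only at level $q$, and if it satisfies b) of lemma \ref{low}, it then visits every level down to $p+k-1$. Discard the levels $p+k,\dots,q-1$ of each stretch. There remain $O(kb)$ levels.

Let the {\em type} of $(x,j)$ be $\#(F_j\cap(\Theta-x,\Theta])$. Call a leaf {\em visible} if its position is at most $\Theta$ and its path satisfies b) and c) of lemma \ref{low}, has type less than $k$ at all the remaining positive levels, and has fewer than $k$ unmarked nodes in each stretch. By lemmas \ref{low} and \ref{sums} a), the $k$ smallest leaves of an optimal greedy chain are visible. Hence $\Phi(i,I,\Theta)$ is the least number of marked nodes of positive position in a forest with at least $k$ visible leaves.

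For a remaining level $j$ and $0\le\kappa\le k$, let $\varphi_j(x,\kappa)$ be the corresponding minimum for a single tree grown from $(x,j)$, with at least $\kappa$ leaves that satisfy the conditions from that node on. Then $\varphi_j(x,0)=0$. For $\kappa\ge1$ we have:
\begin{itemize}
\item $\varphi_0(x,\kappa)$ is $0$ if $\kappa=1$ and $x\le\Theta$, and $\infty$ otherwise.
\item If $j\ge1$ and $(x,j)$ has type at least $k$, then $\varphi_j(x,\kappa)=\infty$.
\item Otherwise, if $j$ is the highest level of a stretch with $\lambda$ levels, then $\varphi_j(0,\kappa)=\varphi_{j-\lambda}(0,\kappa)$, and for $x>0$
$$
\varphi_j(x,\kappa)=\min_{0\le a\le\min\{k-1,\lambda\}}\{\lambda-a+\varphi_{j-\lambda}(x+ad_j,\kappa)\}.
$$
\item In the other cases we minimize over the allowed choices of the mark of $(x,j)$, and over the distributions of $\kappa$ among its children of level at least $j-k$. The children are incorporated one at a time, with $O(k^2)$ operations each.
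\end{itemize}
Each of these rules passes from $(x,j)$ to nodes $(x+o,l)$ with $o+F_l\subseteq F_j$. So $F_j\cap(-\infty,\Theta-x]$ determines $F_l\cap(-\infty,\Theta-x-o]$. By induction, for $x>0$ the value $\varphi_j(x,\kappa)$ depends on $x$ only through its type. Therefore only $O(k^2)$ values have to be stored at each level. The types less than $k$, and representatives for them, are read from the $k$ largest elements of $F_j$ not exceeding $\Theta$, which are provided by lemma \ref{sums} b). Finally we distribute $k$ among the at most $k^2$ roots satisfying c).
\end{proof}

\section{Computing the order bounds}

Proposition \ref{fixed} deals with one value of $h$ in theorem \ref{formula}, but a block may contain exponentially many indices. We shall see in theorem \ref{algorithm} that the minimization along a block reduces to the following problem.

\medskip
\noindent{\bf Problem $(\ast)$.} Let $i$ be the $k$-th index of a block $B$ of weight $D$ having more than $k$ indices, and let $I$ be a normalized ideal of $S_{i+1}$. Given integers $\Theta$, $x_0\ge0$ and $1\le\beta\le k+1$, minimize $\beta x+\Phi(i,I,\Theta+xD)$ over the integers $0\le x\le x_0$.
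\medskip

Note that $I(k)\le(k-1)D$. Put $\Theta'=\Theta+x_0D$ and
$$
f(t)=\beta\max\{0,\lceil(t-\Theta)/D\rceil\}\ \text{ for $t\le\Theta'$},\qquad f(t)=\infty\ \text{ for $t>\Theta'$}.
$$
Writing $L(\mu)=L(\mu,I)$, the problem is to minimize $\|\mu\|+f(L(\mu))$. A minimizing $\mu$ is called {\em optimal}. Put $C=3k^3b^2$ and $\Delta=(C+k)D$. The values $x\le C$ can be tried one by one. So, up to proposition \ref{star}, we assume that the minimum is finite and that
\begin{equation}\label{standing}
L(\mu)>\Theta+CD\quad\text{for every optimal $\mu$.}
\end{equation}

A block before $B$ is {\em large} if it has at least $2k$ indices. The indices of a large block other than the first $k$ are {\em uniform}, and all the other indices in $[1,i]$ are {\em simple}. There are at most $2kb$ simple indices. If a large block starts at $p$, the earlier weights belong to $S_p$. Hence
\begin{equation}\label{divides}
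\text{every earlier weight is a multiple of $d_p$ or exceeds $2kd_p$,}
\end{equation}
and in particular it is at least $2d_p$. A large block is {\em long} if it has more than $2k^2b$ uniform indices. Let $B_l=[p_l,q_l]$, $1\le l\le s$, be the long blocks, with weights $D_1>\cdots>D_s$.

\begin{lemma}\label{normal}
Let $\mu$ be optimal, with the prices in each block arranged in nondecreasing order.
\newline a) All prices are at most $k$. The uniform indices of a large block have a common price, which we call the price of the block.
\newline b) The prices of the large blocks are nonincreasing.
\newline c) Let a large block have weight $D'$ and price $N'$. If $J$ is a set of fewer than $k$ uniform indices of later blocks and $d(J)\ge D'$, then $J$ has a subset with at least two elements, weight exactly $D'$ and price at least $N'$.
\end{lemma}
\begin{proof}
By optimality, prices cannot be lowered without increasing $L(\mu)$.

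a) A price above $k$ could be lowered to $k$. The uniform prices of a block could be lowered to the price of its $k$-th index, because a cheap set can always be moved to the first $k$ indices of the block.

b) If a later large block had a higher price, we could lower it to that of the earlier one. Indeed, in a cheap set its uniform indices can then be replaced by uniform indices of the earlier block, which are heavier and at least $k$ in number.

c) Let $D''$ be the largest weight in $J$. Then $D'<kD''$, so $D''$ divides $D'$ by \eqref{divides}. If the indices of weight $D''$ in $J$ do not suffice to reach $D'$, the deficit is a positive multiple of $D''$. By the same argument, the next weight in $J$ divides $D''$, and so on. We obtain a subset of weight exactly $D'$, necessarily with at least two elements. If its price were less than $N'$, we could lower $N'$ by one. Indeed, in a cheap set each uniform index of the block could be replaced by a copy of this subset. The result has price less than $k$, so there are enough uniform indices to realize it.
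\end{proof}

We always arrange optimal vectors in this way, and we let $N_l$ be the price of $B_l$. Among the cheap sets of uniform indices of long blocks, choose one of maximum weight and, subject to this, with the fewest elements. Let $v_l$ be the number of its elements in $B_l$, and put $u_l=v_1D_1+\cdots+v_lD_l$, $u_0=0$.

\begin{lemma}\label{digits}
For an optimal $\mu$ we have:
\newline a) $u_s<u_l+D_l$ for $1\le l\le s$;
\newline b) $\prod_l(v_l+1)\le k$;
\newline c) $u_s\le L(\mu)<u_s+\Delta$.
\end{lemma}
\begin{proof}
If a) failed, lemma \ref{normal} c) would allow us to replace two or more elements of the chosen set by one index of $B_l$. Let $\pi_l$ be the price of the part of the chosen set lying in $B_{l+1},\dots,B_s$. By a) and the maximality of the weight, $\pi_l<N_l$. Hence $\pi_{l-1}+1=v_lN_l+\pi_l+1\ge(v_l+1)(\pi_l+1)$, and b) follows from $\pi_0<k$.

The first inequality in c) is clear. At most $3k^2b^2$ indices are not uniform indices of a long block. Raising their prices to $k$ gives $\mu'$ with $\|\mu'\|<\|\mu\|+C$ and $L(\mu')\le u_s+(k-1)D$. By optimality $f(L(\mu))<f(L(\mu'))+C$. In view of \eqref{standing}, this implies $L(\mu)<L(\mu')+CD$.
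\end{proof}

Next we find blocks at which the problem splits in two. Call $l$ {\em good} for $\mu$ if
$$
1<l<s,\qquad v_l=v_{l+1}=0,\qquad D_l\ge2\Delta,\qquad\text{and}\qquad N_l=1\ \text{ or }\ N_{l-1}\le2(N_{l+1}-1).
$$
The second condition fails at most $2\log_2k$ times, by lemma \ref{digits} b). The third one fails at most $\log_2(C+k)+2$ times, since $D_l\ge2^{s-l}D$. When the last one fails, $N_{l-1}-1$ is positive and $N_{l+1}-1\le(N_{l-1}-1)/2$. This happens at most $\log_2k+1$ times for each parity of $l$. So the number of indices in $[1,s]$ that are not good is at most
$$
T=\lfloor4\log_2k+\log_2(C+k)\rfloor+6 .
$$

\begin{lemma}\label{cut}
Let $l$ be good for an optimal $\mu$. Let $I'=I_{q_l+1}$ in the greedy chain of $\mu$. Then
$$
u_l+I'(N_l)\le L(\mu)<u_l+D_l .
$$
\end{lemma}
\begin{proof}
Write $u=u_{l-1}=u_l=u_{l+1}$. By lemma \ref{digits}, $u\le L(\mu)<u+D_{l+1}+\Delta\le u+D_l$. If $N_l=1$, we are done. Otherwise let $\mu'$ be obtained from $\mu$ by raising the simple prices to $k$ and lowering the price of $B_l$ by one. Since $B_l$ is long, $\|\mu'\|<\|\mu\|$, so $L(\mu')>L(\mu)$. Thus there is a set $J$ of uniform indices with
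$$
\mu'(J)<k,\qquad d(J)+I(k-\mu'(J))>L(\mu).
$$
Choose it with the fewest elements. It meets $B_l$, since otherwise $\mu'(J)=\mu(J)$. It has only one element in $[p_l,q_{l+1}]$. Indeed, two such elements have total weight at most $2D_l\le D_{l-1}$ and total $\mu'$-price at least $2(N_{l+1}-1)\ge N_{l-1}$, so one index of $B_{l-1}$ could replace them. By lemma \ref{normal} c), the part of $J$ after $B_{l+1}$ has weight less than $D_{l+1}$.

Let $J_0$ be the part of $J$ before $B_l$. Then $\mu(J_0)\le k-N_l$, so $d(J_0)\le L(\mu)<u+D_l$. On the other hand,
$$
u\le L(\mu)<d(J_0)+D_l+D_{l+1}+kD\le d(J_0)+2D_l .
$$
Let $p$ be the first index of the last large block before $B_l$. Both $u$ and $d(J_0)$ lie in $F_{p+k}$, whose elements differ by at least $d_{p+k}\ge2D_l$. Hence $d(J_0)=u$, and \eqref{assoc} gives $L(\mu)\ge u+I'(k-\mu(J_0))\ge u+I'(N_l)$.
\end{proof}

For $1\le N\le\min\{k,D_l\}$ and $u\in F_{p_l+k}$, an {\em $(l,N,u)$-head} is a price vector $(\mu_1,\dots,\mu_{q_l})$ in which the uniform indices of $B_l$ have price $N$ and every cheap set has weight at most $u$. Let $H_l(N,u)$ be the least cost of such a head.

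\begin{lemma}\label{heads}
a) If $\mu$ is an $(l,N,u)$-head and $I'$ is a normalized ideal of $S_{q_l+1}$ with $I'(N)<D_l$, then $L(\mu,I')\le u+I'(N)$.
\newline b) Let $I''=\{0,\dots,N-1\}+S_{p_l+k}$. Then
$$
H_l(N,u)=(q_l-p_l-k+1)(N-1)+\Phi(p_l+k-1,I'',u+D_l-1).
$$
\end{lemma}
\begin{proof}
For a cheap set $J$ put $v(J)=\lfloor(k-1-\mu(J))/N\rfloor$. This is the largest number of uniform indices of $B_l$ that can be added to $J$ keeping it cheap.

a) The first $N$ elements of $I'$ are distinct modulo $D_l$, and $D_l+I'\subseteq I'$. Hence $I'(k-\mu(J))\le I'(N)+v(J)D_l$, while $d(J)+v(J)D_l\le u$.

b) For $0\le a<N$ and $vN+a<k$ we have $I''(vN+a+1)=vD_l+a$. Let $\mu$ have price $N$ on the uniform indices of $B_l$, and let $u'$ be the maximum weight of a cheap subset of $[1,q_l]$. It follows that $u'\le L((\mu_1,\dots,\mu_{p_l+k-1}),I'')<u'+D_l$. Both $u$ and $u'$ lie in $F_{p_l+k}$. So, by lemma \ref{sums} a), $u'\le u$ if and only if this value of $L$ is less than $u+D_l$.
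\end{proof}

\begin{prop}\label{star}
Problem $(\ast)$ can be solved in time polynomial in $k$ and in the binary lengths of $c,i,\Theta,x_0$.
\end{prop}
\begin{proof}
We build sets of candidates for the numbers $u_l$. Put $U_0=\{0\}$. For $l=1,\dots,s+1$, let $R_l$ be the set of all the numbers
$$
u+\sum_{l'<t<l}w_tD_t,\qquad\text{with }\ \max\{0,l-T-1\}\le l'<l,\quad u\in U_{l'},\quad w_t\in\no,\quad\prod_t(w_t+1)\le k.
$$
For $l\le s$, keep the following elements $u$ of $R_l$:
\begin{itemize}
\item those for which $[u,u+D_l)$ contains $\Theta$ or $\Theta'$;
\item for each $N\le\min\{k,D_l\}$ and each residue modulo $\beta$, among the $u$ such that $[u,u+D_l)\subseteq(\Theta,\Theta')$ and $H_l(N,u)$ is finite and has that residue, one that minimizes $D\lfloor H_l(N,u)/\beta\rfloor+u$.
\end{itemize}
Let $U_l$ be the set of elements of $F_{p_l+k}$ at distance less than $3D_l$ from a kept element.

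For $l\le s$ we have $R_l\subseteq F_{p_l+k}$. By lemma \ref{sums} a), at most $2+k(k+1)$ elements are kept, and $\#U_l$ is at most six times this number. For each $l'$, the number of tuples $(w_t)$ is at most $k^2(\sum_{a\ge1}a^{-2})^T\le k^22^T$, which is polynomial in $k$ and $b$. So, by lemmas \ref{sums} b), \ref{heads} b) and proposition \ref{fixed}, all these sets are computed in polynomial time.

Assume that the minimum is finite and that \eqref{standing} holds. Let $l'\ge0$ be the largest index such that some optimal $\mu$ has $u_{l'}\in U_{l'}$, and fix such a $\mu$. We claim that no $l>l'$ is good for $\mu$.

Otherwise take the first one. Then $l-l'\le T+1$ and $v_l=0$, so $u=u_l$ belongs to $R_l$. Put $N=N_l$ and $y=I'(N)$, with $I'$ as in lemma \ref{cut}. That lemma gives $N-1\le y<D_l$. It also shows that the weight of every cheap subset of $[1,q_l]$, which lies in $F_{p_l+k}$, is less than $u+D_l$, hence at most $u$. So $(\mu_1,\dots,\mu_{q_l})$ is an $(l,N,u)$-head. If $e$ is the cost of the rest of $\mu$, we get
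\begin{equation}\label{split}
\|\mu\|+f(L(\mu))\ge H_l(N,u)+f(u+y)+e .
\end{equation}
There is a kept $\tilde u$ with $H_l(N,\tilde u)+f(\tilde u+y)\le H_l(N,u)+f(u+y)$. Indeed, $L(\mu)$ lies in both $[u,u+D_l)$ and $(\Theta,\Theta']$. So either $u$ is kept by the first rule, or $[u,u+D_l)\subseteq(\Theta,\Theta')$. For all the $u$ of this second kind, writing $H_l(N,u)=\beta H'+H''$ with $0\le H''<\beta$, we have
$$
H_l(N,u)+f(u+y)=H''+\beta\lceil(DH'+u+y-\Theta)/D\rceil,
$$
so the second rule provides $\tilde u$.

Replace $(\mu_1,\dots,\mu_{q_l})$ by an $(l,N,\tilde u)$-head of least cost. By \eqref{assoc} and lemma \ref{heads} a), the new vector $\tilde\mu$ has $L(\tilde\mu)\le\tilde u+y$. By \eqref{split}, it is optimal and $f(L(\tilde\mu))=f(\tilde u+y)$. Since $L(\tilde\mu)>\Theta$, this gives $L(\tilde\mu)>\tilde u+y-D$, and so $|L(\tilde\mu)-\tilde u|<D_l$. By lemma \ref{digits}, the number $u_l$ attached to $\tilde\mu$ is at distance less than $D_l+\Delta<2D_l$ from $L(\tilde\mu)$. Hence it belongs to $U_l$, against the choice of $l'$. This proves the claim.

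Consequently $s-l'\le T$ and $u_s\in R_{s+1}$. By lemma \ref{digits} c), the minimum in $(\ast)$ is attained at some $x$ with $0\le x-\lceil(u-\Theta)/D\rceil\le C+k$ for some $u\in R_{s+1}$. In all cases, then, it suffices to apply proposition \ref{fixed} to those $x\in[0,x_0]$ that have this form or satisfy $x\le C$.
\end{proof}

\begin{thm}\label{algorithm}
There is an algorithm which, given an Arf semigroup $S$ and positive integers $k,m$, computes $\delta_k(m)$ in time polynomial in $k$, $\log c$ and $\log m$.
\end{thm}
\begin{proof}
First let $m\ge c$. Put $I^h=z_h(1)-Z_h$ and $\Theta_h=z_h(1)+\rho_{i+1}-m$, where $i=\lfloor h/2\rfloor$. Theorem \ref{formula} says that
$$
\delta_k(m)=\min_h\{h+\Phi(i,I^h,\Theta_h)\}.
$$
We may assume $h\le m+k$, since $S\cap[0,m+k)$ is closed. Leave aside the $h$ for which $p+2k\le i\le q-k-1$ for some block $[p,q]$, with $q=\infty$ for the last block. There remain $O(kb)$ values, which are handled by proposition \ref{fixed}.

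Consider the values left aside in a finite block of weight $D$. There are at least $k$ gaps above $\rho_{i+1}$, so $z_h(1),\dots,z_h(k)$ are the $k$ largest gaps of $S$. Hence the first $k$ elements of $I^h$ do not depend on $h$, we may take $h=2i$, and $\Theta_h$ grows by $D$ when $i$ grows by one. As in lemma \ref{normal} a), we may give the indices $p+k,\dots,i$ a common price $N\le k$. In the greedy chain we then have, for $\kappa\le k$,
$$
I_{p+k}(\kappa)=\max\{vD+I^h(\kappa-vN)\mid 0\le vN<\kappa\},
$$
which does not depend on $h$. By \eqref{assoc}, for each $N$ we must minimize
$$
2i+(i-p-k+1)(N-1)+\Phi(p+k-1,I_{p+k},\Theta_{2i}).
$$
Up to an additive constant, this is problem $(\ast)$ with $\beta=N+1$.

In the last block, $I^h=\no$ and $\Theta_h=h+2g-1-m$ by \eqref{tail}. Every greedy chain has $I_j=\no$ for $j\ge r$, so $\Phi(i,\no,\Theta_h)=\Phi(r+k-1,\no,\Theta_h)$. This gives problem $(\ast)$ with $\beta=D=1$.

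Now let $m<c$. If $d_1\ge2k$, the interval $[c-d_1,c)$ contains at least $k$ gaps $x$. For each of them $A[x+d_1]=\{0,x+d_1\}$ by the Arf property, so $\delta_k(m)=k+1$. If $d_1<2k$, put $\rho=c-1+kd_1$. The set $A[\rho]$ contains $c-1+vd_1$ for $1\le v\le k$. By the Arf property $\rho$ is not a sum of two poles $\ge kd_1$, so $\delta_k(m)\le\#A[\rho]\le2kd_1<4k^2$. In theorem \ref{formula}, replace $K$ by $K'=\min\{K,4k^2\}$ and delete the $K-K'$ largest elements of $Z_h$. This does not alter \eqref{cond} when $h+\|\mu\|<4k^2$, because then $\sum\mu_j<4k^2$. So it suffices to apply proposition \ref{fixed}, with $K'$ in place of $k$, to each $h<4k^2$.
\end{proof}

\begin{ex}
At level $n$ of the Garcia-Stichtenoth tower over ${\mathbb F}_{q^2}$, the Weierstrass semigroup at the pole of $x_1$ is Arf and $c<q^n$. Its blocks have weights $q^{n+1-2l}$ and lengths $(q-1)q^{l-1}$, for $1\le l\le n/2$ (see \cite{PST,CFM}). So the $k$-th order bound of any of the corresponding one-point codes is computed in time polynomial in $k$, $n$ and $\log q$, although the length of these codes is about $q^{n+1}$.
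\end{ex}

\section{The Feng-Rao numbers of inductive semigroups}

Inductive semigroups were introduced by Pellikaan and Torres \cite{PT}. They are Arf \cite{CFM}, and they correspond to the sequences $(d_j)$, eventually equal to $1$, in which $d_{j+1}$ divides $d_j$ for all $j$ \cite{FG}. We shall encode in their Feng-Rao numbers the following NP-complete problem \cite{Lu,PS}: given positive integers $a_1,\dots,a_s,\tau$ in binary, decide whether
\begin{equation}\label{uss}
a_1x_1+\cdots+a_sx_s=\tau
\end{equation}
has a solution in nonnegative integers.

Let $y$ be the given value of $\tau$. We may assume $y\ge2$, and we multiply all the data by $y$. After this, $a_l\ge y\ge2$ for all $l$, and every solution has $x_l\le y$. Put
$$
w_l=\prod_{j>l}(a_j+1)\quad(0\le l\le s),\qquad\Lambda=w_0-1=\sum_{l=1}^sa_lw_l .
$$
Define $M_s=\tau+sy$ and $M_{l-1}=(a_l+1)M_l-y$ for $l=s,\dots,1$, and let $k=M_0$. Then $M_l=\lceil M_{l-1}/(a_l+1)\rceil$ and $a_lM_l=M_{l-1}-M_l+y$, so
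\begin{equation}\label{M}
M_l=\lceil kw_l/w_0\rceil,\qquad\sum_{l=1}^sa_lM_l=k-\tau .
\end{equation}
Let $S$ be the inductive semigroup in which the weight $kw_l$ occurs $\Lambda a_l$ times for $1\le l<s$, and the weight $kw_s=k$ occurs $\Lambda a_s-1$ times. Then $r=\Lambda\sum a_l$. All these numbers are computed in polynomial time.

Consider $r$ objects, of which $\Lambda a_l$ are of {\em kind} $l$ and have {\em size} $w_l$. They are the indices $1,\dots,r-1$, of size $d_j/k$, together with one more object $r$ of size $1$. Call $(\theta;\mu_1,\dots,\mu_r)$ {\em admissible} if its entries are positive integers and every set of objects of total size at least $\theta$ has price at least $k$.

\begin{lemma}\label{objects}
$E_k+k+r$ is the minimum of $k\theta+\sum_{j=1}^r\mu_j$ over the admissible tuples.
\end{lemma}
\begin{proof}
Given $\mu_1,\dots,\mu_{r-1}$, let $\theta-1$ be the largest size of a cheap subset of $[1,r-1]$, and let $k-\mu_r$ be the least price of a subset of that size. The resulting tuple is admissible, and
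$$
k-1+\max\{d(J)-\mu(J)\mid J\subseteq[1,r-1]\text{ cheap}\}=k(\theta-1)+\mu_r-1 .
$$
For any admissible tuple, the left hand side is at most the right hand side. Indeed, a cheap $J$ has size at most $\theta-1$, and $\mu(J)\ge k-\mu_r$ if its size is $\theta-1$. Now apply corollary \ref{numbers}.
\end{proof}

\begin{prop}\label{reduction}
We have $E_k\ge2k\Lambda-k-r$, with equality if and only if \eqref{uss} has a solution.
\end{prop}
\begin{proof}
Take an admissible tuple. Let $N_l$ be the average price of the objects of kind $l$, and put $P=\sum a_lN_l$. The value of the tuple is $V=k\theta+\Lambda P$. By averaging over the sets with $n_l$ objects of each kind $l$,
\begin{equation}\label{average}
\sum n_lN_l\ge k\quad\text{whenever }0\le n_l\le\Lambda a_l\text{ and }\sum n_lw_l\ge\theta .
\end{equation}
Every integer $t\ge0$ can be written uniquely as $\sum_{l=1}^st_lw_l$, with $t_l\ge0$ for all $l$ and $t_l\le a_l$ for $l\ge2$. Put $\pi(t)=\sum t_lN_l$. We first show that $V>2k\Lambda$ if $\theta\ne\Lambda$. This is clear for $\theta\ge2\Lambda$.

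Let $\theta<\Lambda$ and $t=\Lambda-\theta$. The digits of $\theta$ and $t$ add up to the $a_l$, so $P=\pi(\theta)+\pi(t)\ge k+\pi(t)$. Since $\lceil\theta/t\rceil<\Lambda/t$, we may apply \eqref{average} to $n_l=\lceil\theta/t\rceil t_l$, and we get $\pi(t)>kt/\Lambda$. Hence $V>k\theta+k\Lambda+kt=2k\Lambda$.

Let $\Lambda<\theta<2\Lambda$. Put $e_l=\min_{j\ge l}N_j/w_j$. These numbers are nondecreasing, and $e_1\Lambda\le\sum a_lw_le_l\le P$. For each digit $\theta_l$ of $\theta$, make up the size $\theta_lw_l$ with objects of a kind $j\ge l$ at which $e_l$ is attained. In total we use at most $\theta<\Lambda a_j$ objects of each kind $j$, so \eqref{average} gives
$$
k\le\sum\theta_lw_le_l\le e_1\theta+\sum a_lw_l(e_l-e_1)\le e_1(\theta-\Lambda)+P\le P\theta/\Lambda .
$$
Hence $V\ge k(\theta+\Lambda^2/\theta)>2k\Lambda$.

Now let $\theta=\Lambda$. Then $P\ge k$ by \eqref{average}, so $V\ge2k\Lambda$. If equality holds, every set with exactly $a_l$ objects of each kind $l$ has price $k$. Thus objects of the same kind have the same price, and the $N_l$ are integers. The size of $w_0/w_l\le\Lambda a_l$ objects of kind $l$ exceeds $\Lambda$, so $N_l\ge M_l$ by \eqref{average} and \eqref{M}. Finally $\sum a_l(N_l-M_l)=\tau$, which solves \eqref{uss}.

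Conversely, let $(x_l)$ solve \eqref{uss}. Give the objects of kind $l$ the price $N_l=M_l+x_l$, and put $N_0=k$. Then $P=k$, and
$$
(a_l+1)N_l\ge M_{l-1}+y\ge N_{l-1}\qquad(1\le l\le s).
$$
Take a multiset of objects of size at least $\Lambda$. For $l\ge2$, replacing $a_l+1$ objects of kind $l$ by one of kind $l-1$ keeps the size and does not increase the price. When no such replacement is possible, the multiset has either more than $a_1$ objects of kind $1$, or exactly $a_l$ objects of each kind $l$. In both cases its price is at least $k$. So these prices are admissible for $\theta=\Lambda$, and $V=2k\Lambda$. The result follows from lemma \ref{objects}.
\end{proof}

Since $\delta_k(2c-1)=2c-2g+E_k$, we have proved the following.

\begin{thm}\label{hard}
Computing $E_k$, or $\delta_k(m)$, is NP-hard when the blocks of $S$ and the integers $k,m$ are given in binary, even if $S$ is inductive. In particular, unless $\mathrm{P}=\mathrm{NP}$, one cannot replace $k$ by $\log k$ in theorem \ref{algorithm}.
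\end{thm}

\begin{rem}
The semigroups in this reduction have exponentially long blocks. We do not know whether the problem remains hard when the input is the whole list $\rho_1,\dots,\rho_r$. We have not tried to optimize the degree of the polynomial in theorem \ref{algorithm}.
\end{rem}

\end{document}
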